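\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\nn}{\nabla}
\newcommand{\pp}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of bubble towers]{A short construction of infinite time bubble towers in the energy critical heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of del Pino, Musso and Wei on bubble towers for
$$u_t=\Delta u+|u|^{\frac4{n-2}}u\quad\hbox{in }\R^n\times(0,\infty),\qquad n\ge7 .$$
For every $k$ there is a smooth, radial, compactly supported initial condition whose solution is global and approaches
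$$\sum_{j=1}^k(-1)^{j-1}\mu_j^{-\frac{n-2}2}U\Big(\frac x{\mu_j}\Big),\qquad
\mu_j\sim\beta_jt^{-\alpha_j},\qquad \alpha_j=\frac12\Big(\frac{n-2}{n-6}\Big)^{j-1}-\frac12,$$
where $U$ is the Aubin--Talenti bubble. The remainder tends to zero in the energy norm, and also pointwise relative to the size of the bubbles. The initial condition is a sum of $k$ truncated bubbles, whose amplitudes are selected by means of the sharp Sobolev inequality. The proof uses no correction of the profile, no linear parabolic theory around a bubble and no analysis of unstable modes.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the concentration of several bubbles at one point, as $t\to+\infty$, for solutions of
\be\label{F}
\left\{\begin{aligned}
u_t&=\Delta u+|u|^{p-1}u&&\hbox{in }\R^n\times(0,\infty),\\
u(\cdot,0)&=u_0&&\hbox{in }\R^n,
\end{aligned}\right.\qquad p=\frac{n+2}{n-2}.
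\ee
The equation dissipates the scale invariant energy
\be\label{diss}
J(u)=\int_{\R^n}\Big(\frac12|\nn u|^2-\frac{|u|^{p+1}}{p+1}\Big),\qquad
\frac d{dt}J(u)=-\int_{\R^n}u_t^2 .
\ee
Up to sign and scaling, its only nonzero radial steady state of finite energy is the \emph{Aubin--Talenti bubble}
$$U(y)=\big(n(n-2)\big)^{\frac{n-2}4}\,(1+|y|^2)^{-\frac{n-2}2}.$$
With $S_n=J(U)$ we have $\int|\nn U|^2=\int U^{p+1}=nS_n$, and the sharp Sobolev inequality \cite{aubin,talenti} says that for $v\in H^1(\R^n)$
\be\label{sob}
\int|v|^{p+1}=nS_n\quad\Longrightarrow\quad\int|\nn v|^2\ge nS_n .
\ee

\medskip
A global solution that is bounded in the energy norm splits, along a sequence of times, into rescaled steady states and a remainder that vanishes in that norm \cite{struwe}. For radial solutions this holds continuously in time \cite{aryan}. These results leave open which configurations occur. Del Pino, Musso and Wei \cite[Theorem 1]{dmw} showed that for $n\ge7$ there are towers of any number of bubbles with alternating signs. We give a short proof of their theorem, in the following form.

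\begin{theorem}\label{teo}
Let $n\ge7$ and $k\ge1$. There is a radial $u_0\in C_c^\infty(\R^n)$ for which the solution of \eqref{F} is global and can be written as
\be\label{tower}
u(x,t)=\sum_{j=1}^k(-1)^{j-1}\mu_j^{-\frac{n-2}2}U\Big(\frac x{\mu_j}\Big)+w(x,t),
\ee
where, for positive constants $\beta_j$ with $\beta_1=1$,
\be\label{rates}
\mu_j(t)=\beta_jt^{-\alpha_j}(1+o(1)),\qquad\alpha_j=\frac12\Big(\frac{n-2}{n-6}\Big)^{j-1}-\frac12,
\ee
and where, as $t\to+\infty$,
\be\label{rem}
\|\nn w(\cdot,t)\|_{L^2}\to0,\qquad
\sup_{x\in\R^n}\ \frac{|w(x,t)|}{1+\sum_j\mu_j^{-\frac{n-2}2}U(x/\mu_j)}\to0 .
\ee
In particular $u(\cdot,t)\to U$ uniformly outside any neighborhood of the origin. For $k\ge2$ we have $|u(0,t)|\to\infty$, so $u$ blows up in infinite time exactly at $0$.
\end{theorem}

In \cite{dmw} the remainder is written $o(1)$, as in Struwe's decomposition, and \eqref{rem} gives both its energy and its pointwise meaning. A weight is needed for the solution of \cite{dmw} too, since it differs from the sum of the bubbles by a correction of height comparable to $\mu_{k-1}^{-(n-2)/2}$. Changing $\mu_k$ by a factor $1+o(1)$ we may arrange that $w(0,t)=0$ for large $t$, and then $w\to0$ at every point. We do not discuss the stability under nonradial perturbations, which is stated in \cite{dmw} as a separate corollary.

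\medskip
The proof in \cite{dmw} corrects the sum of bubbles and then solves a system of $k$ inner problems and one outer problem in weighted spaces; see \cite{swz} for ancient towers. A different approach is the energy method, applied near one bubble by Collot, Merle and Rapha\"el \cite{cmr}. K.~Kim and Merle \cite{km} extended it and classified the radial solutions bounded in the energy norm for $n\ge7$. Their argument rests on a construction of modified multi-bubble profiles. They remark that, together with a shooting argument, it would yield another construction of towers in the energy space, which they do not carry out. Bubbles at distinct points are studied in \cite{km2}. Jeong and T.~Kim \cite{jk} classify and construct towers for $n=6$, where the unmodified sum of bubbles is accurate enough.

\medskip
We take two ideas from \cite{cmr,km}. The dissipation in \eqref{diss} controls the Laplacian of the remainder, and the scales should be corrected by a linear functional of the remainder. We also use that the normalized scaling mode has a tail independent of the scale, a fact exploited by T.~Kim \cite{tk}. Three observations make the proof short.

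\begin{enumerate}
\item In a construction, unlike a classification, the scales may be assumed to lie within a factor $2$ of their expected values. The error of the plain sum of bubbles is then square integrable in space-time, for every $n\ge7$. Hence no profile has to be modified, and the solution stays near the tower as long as it has dissipated little energy.
\item In a $k$-parameter family of data, some solution never falls much below the energy level $kS_n$. This follows from \eqref{sob} by an exit time argument of the kind introduced by Wa\.zewski \cite{waz}, with the energy defining the exit. The unstable eigenfunction of $U$ never appears.
\item One explicit barrier turns smallness in the energy norm into the pointwise bound in \eqref{rem}, and also excludes blow-up in finite time. This step is in the spirit of the elliptic $C^0$ theory \cite{dhr}.
\end{enumerate}

In \S\ref{s2} we introduce the approximation and the data, and in \S\ref{s3} the equations for the scales. A linear estimate and the barrier are given in \S\ref{s4}. Theorem \ref{teo} is proved in \S\ref{s5}, except for one integral estimate, which is left to \S\ref{s6}.

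\medskip
We write
$$D=\frac{n-2}2>2,\qquad p=1+\frac2D\in(1,2),\qquad f(u)=|u|^{p-1}u,$$
and $\|\cdot\|$ is the norm of $L^2(\R^n)$. Constants $C$ depend only on $n$ and $k$. We use the Sobolev inequality, and the Hardy, Rellich and radial inequalities
\be\label{hardy}
\big\||x|^{-1}v\big\|\le C\|\nn v\|,\qquad\big\||x|^{-2}v\big\|\le C\|\Delta v\|,\qquad|x|^D|v(x)|\le C\|\nn v\|,
\ee
valid for radial $v\in H^2(\R^n)$.

\section{The approximation and the initial conditions}\label{s2}

\subsection{The sum of bubbles}
The function
$$Z(y)=DU+y\cdot\nn U=D\,\frac{1-|y|^2}{1+|y|^2}\,U(y)$$
satisfies $\Delta Z+f'(U)Z=0$ and $|Z|\le DU$. Since $n\ge7$, we have $|y|Z\in L^2$. For $\vec\mu\in(0,\infty)^k$ let
$$U_j=\frac{(-1)^{j-1}}{\mu_j^D}U\Big(\frac x{\mu_j}\Big),\qquad
Z_j=\frac{(-1)^{j-1}}{\mu_j^D}Z\Big(\frac x{\mu_j}\Big)=-\mu_j\pp_{\mu_j}U_j .$$
The approximation and its error are
$$V=V[\vec\mu]=\sum_{j=1}^kU_j,\qquad E=\Delta V+f(V)=f(V)-\sum_{j=1}^kf(U_j).$$
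We also set $N(z,b)=f(z+b)-f(z)-f'(z)b$. Since $1<p<2$, we have $|N(z,b)|\le|b|^p$.

Define the positive constants
$$c_*=D\,U(0)\int U^p|y|^{-2D}dy,\qquad A=\frac{D-2}{\|Z\|^2},\qquad\kappa=Ac_* .$$
The scales will follow the system
\be\label{ode}
\dot\nu_1=0,\qquad\frac d{dt}\,\nu_j^{2-D}=\kappa\,\nu_{j-1}^{-D},\quad j=2,\dots,k .
\ee
The exponents in \eqref{rates} satisfy $\alpha_1=0$ and $(D-2)\alpha_j=D\alpha_{j-1}+1$. Thus \eqref{ode} has the solution
$$\nu_j(t)=\beta_jt^{-\alpha_j},\qquad\beta_1=1,\qquad(D-2)\alpha_j\beta_j^{2-D}=\kappa\beta_{j-1}^{-D}.$$
We call $\vec\mu$ \emph{admissible at time $t\ge1$} if $\frac12<\mu_j/\nu_j(t)<2$ for all $j$. In that case $\mu_j\le C$. Moreover, \eqref{ode} and $\alpha_j-\alpha_{j-1}\ge\frac1{D-2}$ give
\be\label{sep}
\frac{\mu_j}{\mu_i}\le Ct^{-\frac1{D-2}},\qquad\Big(\frac{\mu_j}{\mu_i}\Big)^D\le\frac{C\mu_j^2}t\qquad\hbox{for }i<j .
\ee
We fix $\sigma=1/D$.

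\begin{lemma}\label{inter}
Let $\vec\mu$ be admissible at time $t$, and let $i\ne j$. Then
\begin{gather}
\|E\|^2\le Ct^{-1-\sigma},\qquad\int|U_iU_j|\le C\mu_i\mu_j^2\,t^{-\frac{1+\sigma}2},\label{i1}\\
\int|U_i|^p|U_j|\le C\mu_j^2\begin{cases}t^{-1}&\hbox{if }i=j-1,\\t^{-1-\sigma}&\hbox{otherwise},\end{cases}\label{i2}\\
|U_i(x)|\le C\mu_j^{2-D}\,t^{-1}\quad\hbox{for }\mu_j\le|x|\le2\mu_j .\label{i3}
\end{gather}
\end{lemma}

\begin{proof}
We take $i<j$ and treat both orders of the indices at once. Let $\la=\mu_j/\mu_i$, so that $\la^2+\la^{D-2}\le Ct^{-\sigma}$. We use
$$|U_i|\le C\mu_i^{-D},\qquad|U_j|\le C\mu_j^D|x|^{-2D},\qquad\int|U_j|^p=C\mu_j^D .$$
The first two bounds and \eqref{sep} give \eqref{i3}.

If at a given point $U_l$ and $U_m$ are the largest and the second largest bubble in absolute value, then $|E|\le C|U_l|^{p-1}|U_m|\le C|U_lU_m|^{p/2}$ there. Hence the bound for $E$ follows from
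$$\int|U_iU_j|^p\le C\mu_i^{-D-2}\mu_j^D=C\la^D\mu_i^{-2}\le C\la^2/t .$$
Next, $\int|U_iU_j|\le C\mu_j^D\int|x|^{-2D}|U_i|=C\la^D\mu_i^2$. The square of this number is at most $C\la^{D-2}\mu_i^2\mu_j^4/t$. Since $\mu_j\le C\mu_i$, this completes \eqref{i1}.

Finally, an integration by parts gives
$$\int|U_i|^p|U_j|=\int|U_i||U_j|^p\le C\la^D\le C\mu_j^2/t=C\la^2\mu_i^2/t .$$
If $i\le j-2$, then also $\la^D=(\mu_j/\mu_{j-1})^D(\mu_{j-1}/\mu_i)^D\le C\mu_j^2t^{-1-\sigma}$. This proves \eqref{i2}.
\end{proof}

\subsection{The initial conditions}
Let $\rho>0$ be small. We choose a radial $\eta\in C_c^\infty(\R^n\setminus\{0\})$ with $0\le\eta\le1$, $\eta=1$ for $1\le|y|\le2$, and
\be\label{eta}
|y||\nn\eta|\le\rho^3,\qquad\|\nn((1-\eta)U)\|+\|U\|_{L^{p+1}(\{\eta\ne1\})}\le\rho^3 .
\ee
For instance $\eta=\chi(L^{-1}\log|y|)$ will do, with $\chi$ a standard cut-off function and $L$ large. We start the flow at a time $t_0\ge\rho^{-3}$, which is taken large after $\rho$ and $\eta$ have been chosen. Then for each $t\ge t_0$ the functions $\eta_j(x,t)=\eta(x/\nu_j(t))$ have disjoint supports.

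For $a\in Q=[-\rho,\rho]^k$, let $u^a$ solve $u_t=\Delta u+f(u)$ with
\be\label{data}
u^a(\cdot,t_0)=\sum_{j=1}^k(1+a_j)\,\eta_j(\cdot,t_0)\,U_j,\qquad\hbox{where }\vec\mu=\vec\nu(t_0).
\ee
We have $J(sU)=nS_n\big(\frac{s^2}2-\frac{s^{p+1}}{p+1}\big)$ for $s>0$, and the supports in \eqref{data} are disjoint. Therefore \eqref{eta} gives
\begin{gather}
\big\|\nn\big(u^a(t_0)-V[\vec\nu(t_0)]\big)\big\|\le C\rho,\label{d1}\\
J(u^a(t_0))=\sum_{j=1}^kJ\big((1+a_j)\eta U\big)=kS_n-\frac{2n}{n-2}S_n|a|^2+O(\rho^3).\label{d2}
\end{gather}

We use the standard local theory. It applies because $f$ is locally Lipschitz on $L^2\cap C_0(\R^n)$, where the heat semigroup is analytic; see \cite[Chapter 3]{henry} and \cite[Chapter 7]{lunardi}. The solution $u^a$ exists on a maximal interval $[t_0,T^*(a))$, and it is radial and classical. It belongs to $C([t_0,T^*);H^2)\cap C^1([t_0,T^*);L^2)$ and satisfies \eqref{diss}. If $T^*(a)<\infty$, then $u^a$ is unbounded. If $T<T^*(a)$, then $T<T^*(a')$ for $a'$ near $a$, and $u^{a'}\to u^a$ in $C([t_0,T];H^1)$ as $a'\to a$.

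\section{The modulation system}\label{s3}

Let $u=u^a$ and $t_0<T\le T^*(a)$. We look for a decomposition
$$u=V[\vec\mu(t)]+\phi .$$
Fix once and for all a smooth radial function $\theta$, supported in $1\le|y|\le2$, with $\int\theta U=0$ and $\int\theta Z=1$. Each scale will be determined by one scalar condition,
\be\label{orth}
G_j(t,\mu_j):=\int u(x,t)\,\theta_j(x)\,dx=0,\qquad\theta_j=\frac{(-1)^{j-1}}{\mu_j^{n/2}}\,\theta\Big(\frac x{\mu_j}\Big).
\ee
By \eqref{data}, these conditions hold at $t=t_0$ with $\vec\mu=\vec\nu(t_0)$.

Let $\delta>0$ be a small constant, depending only on $n$ and $k$. Let $\Omega$ be the relatively open set of pairs $(t,\vec\mu)$ such that $t\in[t_0,T)$, $\vec\mu$ is admissible at time $t$, and $\|\nn(u(t)-V[\vec\mu])\|<\delta$. By \eqref{d1} it contains $(t_0,\vec\nu(t_0))$ if $\rho$ is small.

Differentiating $\int U_j\theta_j=0$ gives $\int U_j\,\pp_{\mu_j}\theta_j=1$. So by \eqref{i3} and Hardy's inequality,
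$$\pp_{\mu_j}G_j=1+O(\delta+t^{-1})\ge\tfrac12\quad\hbox{in }\Omega .$$
We define $\vec\mu(t)$ as the maximal solution in $\Omega$ of
$$\dot\mu_j=-\pp_tG_j/\pp_{\mu_j}G_j,\qquad\vec\mu(t_0)=\vec\nu(t_0),$$
and we call $[t_0,T')$ its interval of existence. On that interval \eqref{orth} holds, so that $\int\phi\,\theta_j=-\sum_{i\ne j}\int U_i\theta_j$. The differential equation and \eqref{i3} then give
\be\label{rough}
|\dot\mu_j|\le C\|u_t\|,\qquad\mu_j^{-2}\Big|\int\phi\,\theta_j\Big|\le\frac Ct .
\ee
The remainder satisfies
\be\label{eqphi}
u_t=\Delta\phi+f'(V)\phi+N(V,\phi)+E,\qquad\phi_t=u_t+\sum_{i=1}^k\frac{\dot\mu_i}{\mu_i}Z_i .
\ee
Since $\|Z_i\|=\mu_i\|Z\|$, we also have $\|\phi_t\|\le C\|u_t\|$.

The precise law for the scales is seen in the corrected quantities
$$X_j(t)=\mu_j^{2-D}+A\mu_j^{-D}\int\phi\,Z_j .$$

\begin{lemma}\label{Xlem}
On $[t_0,T')$ we have
\begin{gather}
|X_j-\mu_j^{2-D}|\le C\mu_j^{2-D}\|\nn\phi\|,\label{X1}\\
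\Big|\dot X_j-A\mu_j^{-D}\int u_tZ_j\Big|\le C\mu_j^{2-D}\,\|u_t\|\,\big(t^{-\frac{1+\sigma}2}+\|\Delta\phi\|\big).\label{X2}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{X1} follows from Hardy's inequality and $\||x|Z_j\|=C\mu_j^2$.

Now differentiate $X_j$ using \eqref{eqphi}. By the choice of $A$, the term $i=j$ in $\phi_t$ cancels the derivative of $\mu_j^{2-D}$. What is left is
$$\dot X_j-A\mu_j^{-D}\int u_tZ_j=A\mu_j^{-D}\sum_{i\ne j}\frac{\dot\mu_i}{\mu_i}\int Z_iZ_j+A\dot\mu_j\int\phi\;\pp_{\mu_j}\big(\mu_j^{-D}Z_j\big).$$
The sum is bounded by means of \eqref{i1} and \eqref{rough}. For the last term, the formula
$$\mu_j^{-D}Z_j=\pm D\,U(0)\,\frac{\mu_j^2-|x|^2}{(\mu_j^2+|x|^2)^{D+1}}$$
shows that $|\pp_{\mu_j}(\mu_j^{-D}Z_j)|\le C\mu_j(\mu_j^2+|x|^2)^{-n/2}$. Hence
$$\big\||x|^2\,\pp_{\mu_j}(\mu_j^{-D}Z_j)\big\|\le C\mu_j^{2-D},$$
and we conclude by Rellich's inequality and \eqref{rough}.
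\end{proof}

\section{The linear estimate and the barrier}\label{s4}

\subsection{The linear estimate}
The only linear fact we need is elliptic.

\begin{lemma}\label{coer}
If $t$ is large and $\vec\mu$ is admissible at time $t$, then every radial $\phi\in H^2$ satisfies
$$\|\Delta\phi\|\le C\|\Delta\phi+f'(V)\phi\|+C\sum_{j=1}^k\mu_j^{-2}\Big|\int\phi\,\theta_j\Big| .$$
\end{lemma}

\begin{proof}
Otherwise there are $t_m\to\infty$, admissible scales and functions $\phi_m$ with $\|\Delta\phi_m\|=1$, for which the terms on the right tend to zero. Fix $j$ and let $\psi_m(y)=\mu_j^{n/2-2}\phi_m(\mu_jy)$. Then $\|\Delta\psi_m\|=1$ and $\||y|^{-2}\psi_m\|\le C$. Along a subsequence, $\psi_m$ converges in $L^2_{\rm loc}(\R^n)$ to a radial $\psi$ with $|y|^{-2}\psi\in L^2$.

By \eqref{sep}, $\mu_j^DV(\mu_jy)\to\pm U(y)$ locally uniformly in $y\ne0$. Therefore
$$\Delta\psi+f'(U)\psi=0\quad\hbox{in }\R^n\setminus\{0\},\qquad\int\psi\,\theta=0 .$$
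A radial solution that is not a multiple of $Z$ behaves like $|y|^{2-n}$ at the origin, as the Wronskian shows. This is excluded by $|y|^{-2}\psi\in L^2$. So $\psi$ is a multiple of $Z$, and $\int\theta Z=1$ forces $\psi=0$. For every $R>0$,
$$\big\||U_j|^{p-1}\phi_m\big\|=\|U^{p-1}\psi_m\|\le C\|\psi_m\|_{L^2(B_R)}+CR^{-2},$$
so the left side tends to zero. We pass to a subsequence on which this holds for all $j$. Since $f'(V)\le p\sum_j|U_j|^{p-1}$, we get $\|f'(V)\phi_m\|\to0$. Then $\|\Delta\phi_m\|\to0$, a contradiction.
\end{proof}

\subsection{The barrier}
For $r=|x|$ and $t\ge1$ let
$$\Gamma=1+\sum_{j=1}^k\Gamma_j,\qquad\Gamma_j=\frac{\nu_j(t)^D}{(\nu_j(t)+r)^{2D}} .$$
The function $\Gamma_j$ is comparable to the bubble of scale $\nu_j$. It satisfies $|\pp_t\Gamma_j|\le C\Gamma_j$ and $-\Delta\Gamma_j=(n-1)(n-2)\,r^{-1}\Gamma_j^{1+1/D}$. For $r\le1$ we have $\Gamma_1\ge4^{-D}$, and hence $\Gamma\le C\max_j\Gamma_j$. It follows that
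\be\label{super}
-\Delta\Gamma\ge C^{-1}r^{-1}\,\Gamma^{1+1/D}\quad\hbox{for }0<r\le1 .
\ee

\begin{lemma}\label{barrier}
For each $K\ge1$ there is $c_K>0$ with the following property. Let $0<\ve\le1$ and $s\ge1$. Let $u$ be a radial classical solution on $[s,T)$ with values in $H^2$, and set $w=u-V[\vec\nu(t)]$. If
$$|w(\cdot,s)|\le K\,\Gamma(\cdot,s)\qquad\hbox{and}\qquad\|\nn w(t)\|\le c_K\,\ve^{D+1}\quad\hbox{on }[s,T),$$
then $|w|<(\ve+Ke^{s-t})\,\Gamma$ in $\R^n\times[s,T)$.
\end{lemma}

\begin{proof}
Let $q(t)=\ve+Ke^{s-t}$. By \eqref{hardy} we have $r^D|w|\le Cc_K\ve^{D+1}$. So for small $c_K$ the conclusion holds where $r\ge1$. If it fails, there is a first time $t>s$ and a point with $r<1$ at which $\pm w=q\Gamma$. This point is not the origin, because there $\nn w=0$ while $\pp_r\Gamma<0$.

At this point $(\pp_t-\Delta)(\pm w-q\Gamma)\ge0$. Also $|u|\le CK\Gamma$ and $\Gamma\ge1$. With $V$ and $U_j$ taken at $\vec\nu(t)$, we obtain
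$$-q\,\Delta\Gamma\le\Big|f(u)-\sum_jf(U_j)-V_t\Big|+|\pp_t(q\Gamma)|\le CK^p\,\Gamma^{1+2/D}.$$
By \eqref{super} and $q\ge\ve$, this gives $\ve\le CK^pr\,\Gamma^{1/D}$. On the other hand,
$$r^D\Gamma=r^D|w|/q\le Cc_K\ve^D .$$
The two inequalities are incompatible if $c_K$ is small.
\end{proof}

\section{Solving the system and choosing the amplitudes}\label{s5}

The driving term in \eqref{X2} is computed in the next proposition, which we prove in \S\ref{s6}.

\begin{prop}\label{proj}
There is a nonincreasing function $\omega(t)$, tending to $0$ as $t\to\infty$, with the following property. Let $\vec\mu$ be admissible at time $t$, let $\phi\in H^2$, and set
$$u=V+\phi,\qquad I_j=\int(\Delta u+f(u))Z_j,\qquad H^2_*=\|\Delta\phi\|^2+t^{-1-\sigma}.$$
Then $|I_1|\le CH_*^2$, and for $j\ge2$
$$\Big|I_j-c_*\Big(\frac{\mu_j}{\mu_{j-1}}\Big)^D\Big|\le C\mu_j^2\Big(H_*^2+\frac{H_*}{\sqrt t}+\frac{\omega(t)}t\Big).$$
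\end{prop}

\subsection{Solutions that dissipate little energy}
For $\ell\in[\frac12,2]$ we write $\vec\nu^{\,\ell}(t)=\ell\,\vec\nu(t/\ell^2)$. This is again a solution of \eqref{ode}, and $\nu_1^\ell=\ell$.

\begin{prop}\label{trap}
Let $\rho$ be small and $t_0$ large. Suppose that $u=u^a$ and $t_0<T\le T^*(a)$ satisfy
\be\label{small}
\int_{t_0}^T\|u_t\|^2\,dt\le2S_n\rho^2 .
\ee
Then, with $C$ independent of $\rho$,
\be\label{near}
\big\|\nn\big(u(t)-V[\vec\nu(t)]\big)\big\|\le C\rho\quad\hbox{and}\quad|u|\le C\,\Gamma\qquad\hbox{on }[t_0,T).
\ee
If $T<\infty$, then $T<T^*(a)$. If $T=\infty$, then for some $\ell\in[\frac12,2]$
$$\big\|\nn\big(u(t)-V[\vec\nu^{\,\ell}(t)]\big)\big\|\to0\quad\hbox{as }t\to\infty .$$
\end{prop}

\begin{proof}
Let $h(t)=(\|u_t\|^2+t^{-1-\sigma})^{1/2}$. For $t_0$ large we have
$$\|h\|_{L^2(t_0,T)}\le C\rho\le1,\qquad\omega(t_0)\le\rho .$$
We use the decomposition of \S\ref{s3}, and take $t_0\le s\le t<T'$.

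\medskip\noindent
\emph{The remainder.} By \eqref{hardy},
$$|N(V,\phi)|\le|\phi|^p\le C\delta^{p-1}|x|^{-2}|\phi| .$$
Lemma \ref{coer}, together with \eqref{eqphi}, \eqref{rough} and \eqref{i1}, then gives $\|\Delta\phi\|\le Ch+C\delta^{p-1}\|\Delta\phi\|$. We fix $\delta$ so small that the last term is absorbed. Thus
\be\label{H2}
\|\Delta\phi\|+\|\phi_t\|\le Ch .
\ee
In particular $\phi$ solves the linear heat equation with a right side of norm at most $Ch$. By Duhamel's formula, and the Cauchy--Schwarz inequality in time on the Fourier side,
\be\label{H1}
\|\nn\phi(t)\|\le\big\|e^{(t-s)\Delta}\nn\phi(s)\big\|+C\|h\|_{L^2(s,t)} .
\ee

\medskip\noindent
\emph{The scales.} From \eqref{X2}, \eqref{H2} and Proposition \ref{proj} we get
\be\label{law}
|\dot X_1|\le Ch^2,\qquad\big|\dot X_j-\kappa\mu_{j-1}^{-D}\big|\le C\mu_j^{2-D}\Big(h^2+\frac h{\sqrt t}+\frac{\omega}t\Big),\quad j\ge2 .
\ee
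Fix $\ell\in[\frac12,2]$ and let $e_j=|\mu_j/\nu_j^\ell-1|$. For $j\ge2$ the function $Y_j=(\nu_j^\ell)^{2-D}$ is a multiple of $t^{\gamma_j}$, where $\gamma_j=(D-2)\alpha_j>0$. By \eqref{ode} and \eqref{law},
$$|\dot X_j-\dot Y_j|\le CY_j\Big(h^2+\frac h{\sqrt t}+\frac{\omega+e_{j-1}}t\Big).$$
We integrate from $s$ to $t$ and divide by $Y_j(t)$. We use the Cauchy--Schwarz inequality and the bound $\int_s^t(\tau/t)^\gamma\,\frac{d\tau}\tau\le\frac1\gamma$ for $\gamma>0$. In view of \eqref{X1}, the result is
\be\label{ej}
\begin{aligned}
e_j(t)\le\ &C\,(s/t)^{\gamma_j}\big(e_j(s)+\|\nn\phi(s)\|\big)\\
&+C\Big(\|\nn\phi(t)\|+\|h\|_{L^2(s,t)}+\omega(s)+\sup_{[s,t]}e_{j-1}\Big).
\end{aligned}
\ee

\medskip\noindent
\emph{Proof of \eqref{near}.} Take $s=t_0$ and $\ell=1$, so that $e_j(t_0)=0$. By \eqref{d1} and \eqref{H1} we have $\|\nn\phi\|\le C\rho$. Then \eqref{X1} and \eqref{law} give $e_1\le C\rho$, and \eqref{ej} gives $e_j\le C\rho$ for all $j$ by induction. If $\rho$ is small and $T'<T$, the curve $(t,\vec\mu(t))$ therefore remains in a compact subset of $\Omega$. This contradicts maximality, so $T'=T$.

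Since $\|\nn(V[\vec\mu]-V[\vec\nu^{\,\ell}])\|\le C\sum_je_j$, the first bound in \eqref{near} follows. The second follows from Lemma \ref{barrier} with $s=t_0$ and $\ve=1$. Indeed, \eqref{data} gives $|u-V|\le\sum_j|U_j|\le K\Gamma$ at time $t_0$, with $K$ depending only on $n$. If $T<\infty$, then $u$ is bounded up to time $T$, and so $T<T^*(a)$.

\medskip\noindent
\emph{The limit.} Suppose that $T=\infty$. Letting first $t\to\infty$ and then $s\to\infty$ in \eqref{H1}, we find $\|\nn\phi(t)\|\to0$. By \eqref{law}, $X_1$ has a limit. So by \eqref{X1}, $\mu_1$ tends to some $\ell\in[\frac12,2]$. For this $\ell$ we have $e_1\to0$. Taking the same two limits in \eqref{ej} gives $e_j\to0$ for all $j$ by induction.
\end{proof}

\subsection{The choice of the amplitudes}
We use the Poincar\'e--Miranda theorem \cite{miranda}: a continuous map $F:Q\to\R^k$ has a zero if, for each $j$, $\pm F_j>0$ on the faces $a_j=\pm\rho$.

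\begin{prop}\label{top}
Let $\rho$ be small and $t_0$ large. Then there is $a\in Q$ such that $u^a$ is global and satisfies \eqref{small} with $T=\infty$.
\end{prop}

\begin{proof}
The function $\mathcal E_a(t)=J(u^a(t))+1/t$ is strictly decreasing. Let
$$\Lambda=kS_n-S_n\rho^2,\qquad\tau(a)=\sup\big(\{t_0\}\cup\{t\in[t_0,T^*(a)):\ \mathcal E_a(t)>\Lambda\}\big).$$
By \eqref{d2} we have $\tau=t_0$ on $\pp Q$. By \eqref{diss} and \eqref{d2}, for $t_0\le t<\tau(a)$,
$$\int_{t_0}^t\|u^a_t\|^2\le\mathcal E_a(t_0)-\mathcal E_a(t)\le S_n\rho^2+C\rho^3\le2S_n\rho^2 .$$
So \eqref{small} holds with $T=\tau(a)$, and it suffices to show that $\tau(a)=\infty$ for some $a$.

Assume that $\tau$ is finite on $Q$. Then $\tau(a)<T^*(a)$ by Proposition \ref{trap}. We have $\mathcal E_a>\Lambda$ before the time $\tau(a)$ and $\mathcal E_a<\Lambda$ after it. At any fixed time, these strict inequalities persist under small changes of $a$. Hence $\tau$ is continuous, and so is the map $a\mapsto v_a=u^a(\tau(a))\in H^1$. By the definition of $\tau$, and by \eqref{near} or \eqref{d1},
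\be\label{exit}
J(v_a)\le kS_n-S_n\rho^2,\qquad\big\|\nn\big(v_a-V[\vec\nu(\tau(a))]\big)\big\|\le C\rho .
\ee
Consider the continuous functions
$$F_j(a)=\int\big|\eta_j(\cdot,\tau(a))\,v_a\big|^{p+1}-nS_n .$$
On the face $a_j=\pm\rho$, the function $v_a$ is the initial condition \eqref{data}. So there
$$F_j=(1\pm\rho)^{p+1}\int(\eta^2U)^{p+1}-nS_n=\pm(p+1)nS_n\rho+O(\rho^2).$$
Thus $F(a)=0$ for some $a\in Q$. For this $a$ we write $v=v_a$ and $\bar\eta=\sum_j\eta_j(\cdot,\tau(a))$. Then $0\le\bar\eta\le1$ and $|x||\nn\bar\eta|\le\rho^3$.

We apply \eqref{sob} to each $\eta_jv$. Since the supports are disjoint and $\|\nn v\|\le C$, Hardy's inequality gives
$$knS_n\le\sum_j\|\nn(\eta_jv)\|^2=\|\nn(\bar\eta v)\|^2\le\|\nn v\|^2+C\rho^3 .$$
On the set $\{\bar\eta\ne1\}$ no $\eta_j$ equals $1$. By \eqref{eta} and \eqref{exit}, the $L^{p+1}$ norm of $v$ on this set is at most $C\rho$. Hence
$$\int|v|^{p+1}\le\sum_j\int|\eta_jv|^{p+1}+C\rho^{p+1}=knS_n+C\rho^{p+1}.$$
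The last two estimates yield $J(v)\ge kS_n-C\rho^3-C\rho^{p+1}$. Since $p+1>2$, this contradicts \eqref{exit} when $\rho$ is small.
\end{proof}

\subsection*{Conclusion}
Let $a$ be given by Proposition \ref{top}, and $\ell$ by Proposition \ref{trap}. The function $\tilde u(x,t)=\ell^Du^a(\ell x,\ell^2t)$ is a solution for $t\ge t_1=t_0/\ell^2$, and $\tilde u(\cdot,t_1)$ is radial, smooth and compactly supported. By Proposition \ref{trap}, the difference $w=\tilde u-V[\vec\nu(t)]$ satisfies
$$\|\nn w(t)\|\to0,\qquad|w|\le K\Gamma\quad\hbox{for all }t\ge t_1,$$
with a fixed $K\ge1$. Given $\ve\in(0,1]$, we apply Lemma \ref{barrier} from a sufficiently large time $s$ and find
$$\limsup_{t\to\infty}\ \sup_x\,|w|/\Gamma\le\ve .$$
As $\ve$ is arbitrary, $u(x,t)=\tilde u(x,t+t_1)$ satisfies \eqref{tower}--\eqref{rem} with $\mu_j(t)=\beta_j(t+t_1)^{-\alpha_j}$.

Finally, $\mu_1=1$, and for $j\ge2$ the bubbles $U_j$ tend to zero uniformly away from the origin. So \eqref{rem} gives $u\to U$ uniformly there. It also gives $|u(0,t)|=U(0)\mu_k^{-D}(1+o(1))$. This proves Theorem \ref{teo}. \qed

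\section{Estimate of the projections $I_j$}\label{s6}

It remains to prove Proposition \ref{proj}. We expand around the single bubble $U_j$, which never vanishes, and not around $V$. Since $\Delta U_j+f(U_j)=0$ and $\Delta Z_j+f'(U_j)Z_j=0$, an integration by parts gives the exact formula
\be\label{exact}
I_j=\int N(U_j,\,U_{j-1}+R)\,Z_j,\qquad R=\phi+\sum_{i\ne j,\,j-1}U_i,
\ee
with the convention $U_0=0$. The following elementary inequality removes $R$.

\begin{lemma}\label{elem}
Let $z\ne0$ and $M(b)=\min\{|b|^p,\,|z|^{p-2}b^2\}$. Then for all $b,c\in\R$,
$$|N(z,b+c)-N(z,b)|\le2p\big(M(c)+\sqrt{M(b)M(c)}\,\big).$$
\end{lemma}

\begin{proof}
For $s\ge0$ let $m(s)=\min\{s^{p-1},|z|^{p-2}s\}$, so that $M(b)=|b|\,m(|b|)$. The function $m$ is increasing and $m(s)/s$ is nonincreasing. Since $0<p-1<1$,
$$|\pp_bN(z,b)|=p\,\big||z+b|^{p-1}-|z|^{p-1}\big|\le p\,m(|b|).$$
So the left side in the lemma is at most $p\,m(|b|+|c|)\,|c|$. If $|c|\ge|b|$, this is at most $2pM(c)$. If $|c|\le|b|$, it is at most $2p\,m(|b|)\,|c|\le2p\sqrt{M(b)M(c)}$.
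\end{proof}

\begin{proof}[Proof of Proposition \ref{proj}]
We use Lemma \ref{elem} with $z=U_j(x)$. We have $M(b_1+\dots+b_k)\le k^2\sum_iM(b_i)$ and $|U_j|^{p-1}\le C\mu_j^2|x|^{-4}$. So by Rellich's inequality and \eqref{i2},
\begin{align*}
\int M(R)\,|U_j|&\le C\int|U_j|^{p-1}\phi^2+C\sum_{i\ne j,\,j-1}\int|U_i|^p|U_j|\le C\mu_j^2H_*^2,\\
\int M(U_{j-1})\,|U_j|&\le\int|U_{j-1}|^p|U_j|\le C\mu_j^2/t .
\end{align*}
Recall that $|Z_j|\le D|U_j|$. For $j=1$ we have $U_0=0$, so \eqref{exact} gives $|I_1|\le CH_*^2$. For $j\ge2$, the Cauchy--Schwarz inequality gives
$$\Big|I_j-\int N(U_j,U_{j-1})\,Z_j\Big|\le C\mu_j^2\big(H_*^2+t^{-1/2}H_*\big).$$

To compute the last integral, let $\la=\mu_j/\mu_{j-1}$ and $x=\mu_{j-1}y$. Consecutive bubbles have opposite signs, so
$$\la^{-D}\int N(U_j,U_{j-1})\,Z_j\,dx=\int N\big(\la^{-D}U(y/\la),-U(y)\big)\;D\,U(0)\,\frac{\la^2-|y|^2}{(\la^2+|y|^2)^{D+1}}\,dy .$$
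The integrand on the right is bounded in absolute value by the integrable function $D\,U(0)\,U^p|y|^{-2D}$. It converges to that same function as $\la\to0$, for each $y\ne0$. By dominated convergence, the right side tends to $c_*$.

Let $\omega(t)$ be the supremum of its distance to $c_*$ over $0<\la\le Ct^{-1/(D-2)}$, with $C$ as in \eqref{sep}. Then $\omega$ is nonincreasing and tends to zero. Since $\la^D\le C\mu_j^2/t$, the proposition follows.
\end{proof}

\end{document}
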